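\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\begin{center}
{\Large\bf Hamiltonian submanifolds of regular polytopes:\\[3pt]
short proofs and a surface in the 600-cell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small {\sc Abstract:}
A subcomplex of a polytope is $k$-Hamiltonian if it contains every face of
dimension at most $k$. The main theorem of Effenberger and K\"uhnel lists the
regular polytopes with a 1-Hamiltonian surface and, up to dimension 9, those
with a 2-Hamiltonian 4-manifold. Its four new cases were treated by computer.
We settle all four by hand, and one of them changes: contrary to the stated
theorem, the 600-cell does contain a 1-Hamiltonian surface, of genus 61.
The 24-cell and the 120-cell are excluded by short colouring arguments.
The 16-vertex 4-manifold in the 8-dimensional cross polytope is described over
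the Gaussian integers modulo 4, where its verification reduces to three small
2-spheres and three vertex deletions.}

\subsection*{1. Introduction and results}

A subcomplex of the boundary of a convex polytope is called
{\sf $k$-Hamiltonian} if it contains the $k$-skeleton. The notion goes back to
Schulz \cite{Sch}. We consider $k$-Hamiltonian $2k$-manifolds for $k=1,2$.
All manifolds are closed and combinatorial, that is, their vertex links are PL
spheres.

For the three infinite series of regular polytopes, the case $k=1$ belongs to
the theory of graph embeddings \cite{R,BH,JR}. For $k=2$, cubes were treated by
K\"uhnel and Schulz \cite{KS}, small simplices by K\"uhnel, Banchoff and
Lassmann \cite{KB,KL}, and the 6-dimensional cross polytope by Sparla
\cite{Sp}. Klee and Novik \cite{KN} later extended Sparla's result to all
products of two spheres.

Four cases remained: surfaces in the 24-cell, the 120-cell and the 600-cell,
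and 4-manifolds in the 8-dimensional cross polytope. Effenberger and K\"uhnel
\cite{EK} studied them by computer. Their Main Theorem says that the first
three polytopes have no such surface and that the fourth has such a
4-manifold.

\medskip
{\bf The assertion about the 600-cell is false}, so that theorem cannot be
proved as printed. Proposition 3 below gives an explicit counterexample.
We prove all the other assertions, and hence the complete classification in
the following corrected form.

\subparagraph{Main Theorem}
\begin{enumerate}
\item {\it A regular convex $d$-polytope contains a $1$-Hamiltonian surface if
and only if it is one of the following:

\quad
\begin{tabular}{ll}
a Platonic solid, & $d=3$,\\
a simplex, & $d\ge4$ and $d\equiv0,2\ (3)$,\\
a cube, & $d\ge4$,\\
a cross polytope, & $d\ge4$ and $d\equiv0,1\ (3)$,\\
the $600$-cell, & $d=4$.
\end{tabular}

In particular, the $24$-cell and the $120$-cell contain none.}
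\item {\it A regular convex $d$-polytope with $d\le9$ contains a
$2$-Hamiltonian $4$-manifold if and only if it is one of the following:

\quad
\begin{tabular}{ll}
a simplex, & $d=5,8$,\\
a cube, & $d=5,6,7,8,9$,\\
a cross polytope, & $d=5,6,8$.
\end{tabular}}
\end{enumerate}

The four cases above are Propositions 1, 2, 3 and Theorem 1. Their proofs need
no computer, no classification of Hamiltonian cycles in the icosahedron, and
no result of \cite{EK}. For the remaining cases we quote the same classical
results as \cite{EK}. They are stated in Section 3.

The 4-manifold of Theorem 1 is the one discovered in \cite{EK}. Only its
description and verification are new. I know of no earlier correction of the
600-cell case and of no earlier computer-free treatment of the four cases.

\subsection*{2. Surfaces in the three exceptional 4-polytopes}

The boundary of a 4-polytope is a 3-sphere, so a surface $S$ in its 2-skeleton
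bounds modulo 2. Thus the facets can be coloured black and white so that $S$
consists of the 2-faces between different colours. Conversely, a colouring
defines a 1-Hamiltonian surface exactly when, in every vertex figure, the
colours are separated by a single cycle through all vertices of that figure.
Describing a hypersurface by the facets on one side is a standard device,
compare \cite{KN}.

\subsubsection*{2.1 The 24-cell}

\subparagraph{Proposition 1}
{\it The $24$-cell contains no $1$-Hamiltonian surface.}

\medskip
{\sc Proof.}
Suppose it does. A Hamiltonian cycle cuts the boundary of a cubical vertex
figure into two discs without interior vertices. Each disc has eight boundary
edges, so it consists of three squares. These have no common vertex, so two of
them are opposite. Passing to the polar polytope, we obtain a colouring of the
{\it vertices} of a 24-cell such that
$$\mbox{every octahedral facet has one black, one white and one mixed
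diagonal.}\eqno(1)$$

Take as vertices the set $V_1=\{\pm e_1,\dots,\pm e_4\}$ and the sets $V_2,V_3$
of points $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even or odd number of minus
signs. These are the cosets of the quaternion group in the group of Hurwitz
units, so the symmetries permute them transitively. The facets lie in the
hyperplanes $\pm x_j\pm x_k=1$. Each facet has one diagonal in each $V_r$, and
each of the 24 non-antipodal pairs in $V_r$ is a diagonal of exactly one facet.

Let $f=1$ on black and $f=-1$ on white vertices, and put
$g_j=f(e_j)+f(-e_j)$. By (1), $f$ sums to zero on each facet. For fixed
$j\ne k$, the four facets $\pm x_j\pm x_k=1$ cover $\pm e_j,\pm e_k$ twice and
$V_2\cup V_3$ once. Therefore
$$2(g_j+g_k)+\sum_{v\in V_2\cup V_3}f(v)=0\qquad(j\ne k),$$
and all $g_j$ are equal. So $V_1$ is entirely black, or entirely white, or has
one black point in each antipodal pair. It then contains 24, 0 or 6 black
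diagonals, respectively. The same holds for $V_2$ and $V_3$.

By (1) there are 24 black diagonals in all. Hence one class is black and the
other two are white. But then every facet has two white diagonals, contradicting
(1). \hfill$\Box$

\subsubsection*{2.2 The 120-cell and the 600-cell}

\subparagraph{Proposition 2}
{\it The $120$-cell contains no $1$-Hamiltonian surface.}

\medskip
{\sc Proof.}
A Hamiltonian cycle in a tetrahedron has two triangles on each side. So, given
such a surface, each vertex lies in two black and two white facets. A pentagon
of the surface lies in one facet of each colour. Each of its edges lies in one
further facet. Two consecutive ones among these five facets are the remaining
two facets at a vertex, so their colours differ. This is impossible around a
cycle of length five. \hfill$\Box$

\medskip
A similar alternation around a 2-face is used for a different problem by
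Erokhovets \cite[Prop.~8.19]{Er}.

\subparagraph{Proposition 3}
{\it The $600$-cell contains a $1$-Hamiltonian surface. It is orientable of
genus $61$ and is invariant under a dihedral group of order $30$.}

\medskip
{\sc Proof.}
We write $I(p;\,x_1,\dots,x_{10};\,q)$ for the icosahedron with the triangles
$x_jx_{j+1}x_{j+2}$ for all $j$, $\,p\,x_jx_{j+2}$ for odd $j$, and
$q\,x_jx_{j+2}$ for even $j$. Here $j$ is taken modulo 10.

\medskip
\underline{Step 1: The polytope.}
We use the four rings of 30 vertices seen in the projection of van Oss, see
Coxeter \cite[Ch.~XIII]{C}. Take vertices $A_n,D_n$ ($n$ even) and $B_n,C_n$
($n$ odd), with $n$ modulo 60. Join two vertices when their subscripts differ,
up to sign, by a number in the following table. No $A$ is joined to a $D$.
$$\begin{array}{c|c|c|c|c|c|c|c|c}
AA&AB&AC&BB&BC&BD&CC&CD&DD\\\hline
2,4,6&1,5&3&6&2,8&3&6&5,11&6,16,22
\end{array}$$
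Let $K$ be the complex of cliques of this connected graph. The table is
preserved by the maps $n\mapsto\pm n+2k$ and by
$$\varphi:\quad A_n\mapsto D_{11n},\quad B_n\mapsto C_{11n},\quad
C_n\mapsto B_{11n+30},\quad D_n\mapsto A_{11n+30}.$$
Note that $\varphi^2$ is the shift by 30. Every vertex is equivalent to $A_0$
or $B_1$, and the table gives
\begin{align*}
{\rm lk}\,A_0&=I(A_2;\ A_{-2},A_{-6},A_{-4},B_{-5},B_1,C_3,A_6,B_5,A_4,B_{-1};\ C_{-3}),\\
{\rm lk}\,B_1&=I(A_0;\ A_2,B_7,A_6,C_9,C_3,D_{-2},B_{-5},C_{-7},A_{-4},C_{-1};\ D_4).
\end{align*}
Thus $K$ is a connected 3-manifold with five tetrahedra around every edge.
Make each tetrahedron a regular spherical one with dihedral angle $2\pi/5$.
Then $K$ is a spherical manifold, and its universal cover is the tessellation
$\{3,3,5\}$ of $S^3$. Both have 120 vertices, so $K$ is the boundary of the
600-cell.

Let $\mathcal A$ be the set of tetrahedra containing an $A$, and $\mathcal D$
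the set of those containing a $D$. These sets are disjoint and are exchanged by
$\varphi$. Every triangle of ${\rm lk}\,B_1$ contains an $A$ or a $D$, so by
symmetry every tetrahedron belongs to $\mathcal A\cup\mathcal D$.

\medskip
\underline{Step 2: The colouring.}
Let $\Gamma$ be the dihedral group of the 30 maps $n\mapsto\pm n+4k$. It is
normalized by $\varphi$. Let $\mathcal M\subset\mathcal A$ be the union of the
$\Gamma$-orbits of
$$T_1=A_0A_2A_4A_6,\quad T_2=A_0A_2A_6B_1,\quad
T_3=A_0A_6B_1C_3,\quad T_4=A_0B_{-5}B_1C_3.$$
For $\psi\in\{\varphi,\varphi^{-1}\}$ define the $\Gamma$-invariant set
$$X(\psi)=\mathcal M\cup(\mathcal D\setminus\psi\mathcal M).$$
Colour $X(\varphi)$ black. The white tetrahedra then form the set
$$\varphi\mathcal M\cup(\mathcal A\setminus\mathcal M)
=\varphi\,X(\varphi^{-1}).\eqno(2)$$

\underline{Step 3: The vertex figures.}
We claim that, for both choices of $\psi$, the set $X(\psi)$ cuts out a disc
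with twelve boundary vertices in the link of every $A$ and every $B$. Modulo
$\Gamma$ it suffices to consider $A_0$, $A_2$ and $B_1$.

At $A_0$ and $A_2$ only $\mathcal M$ contributes. At $B_1$ it contributes four
triangles, one each from $T_2,T_3$ and two from $T_4$. There are also the
eight triangles of ${\rm lk}\,B_1$ containing $D_{-2}$ or $D_4$, less those
coming from $\psi\mathcal M$. Now $\Gamma$ is simply transitive on the $B$'s,
and among the $\varphi T_j$ only
$$\varphi T_3=D_0D_6C_{11}B_3\qquad\mbox{and}\qquad
\varphi T_4=D_0C_5C_{11}B_3$$
contain a $B$. So exactly two triangles are removed. For $\psi=\varphi$ we
apply $n\mapsto4-n$ and find $D_4D_{-2}C_{-7}$ and $D_4C_{-1}C_{-7}$. For
$\psi=\varphi^{-1}$ we shift by 30 and then by $-32$, and find $D_{-2}D_4C_9$
and $D_{-2}C_3C_9$.

The resulting triangles are listed in Table 1. In each column, every triangle
after the first is attached along the edge formed by its first two vertices,
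and its third vertex is new. So each column is a disc with all twelve vertices
on its boundary, as claimed.

\begin{center}{\small
$\begin{array}{|l|l|l|l|}\hline
\mbox{at }A_0&\mbox{at }A_2&\mbox{at }B_1,\ \psi=\varphi&
\mbox{at }B_1,\ \psi=\varphi^{-1}\\\hline
B_5\,C_{-3}\,B_{-1}&C_{-1}\,B_{-3}\,A_{-4}&A_2\,A_6\,A_0&A_2\,A_6\,A_0\\
C_{-3}\,B_{-1}\,A_{-6}&B_{-3}\,A_{-4}\,A_{-2}&A_6\,A_0\,C_3&A_6\,A_0\,C_3\\
B_{-1}\,A_{-6}\,A_{-2}&A_{-4}\,A_{-2}\,A_0&A_0\,C_3\,B_{-5}&A_0\,C_3\,B_{-5}\\
A_{-6}\,A_{-2}\,A_{-4}&A_{-2}\,A_0\,A_4&C_3\,B_{-5}\,D_{-2}&C_3\,B_{-5}\,D_{-2}\\
A_{-2}\,A_{-4}\,A_2&A_{-2}\,A_4\,B_3&B_{-5}\,D_{-2}\,C_{-7}&B_{-5}\,D_{-2}\,C_{-7}\\
A_{-2}\,A_2\,A_4&A_0\,A_4\,A_6&B_{-5}\,C_{-7}\,A_{-4}&B_{-5}\,C_{-7}\,A_{-4}\\
A_2\,A_4\,A_6&A_0\,A_6\,B_1&D_{-2}\,C_3\,C_9&D_{-2}\,C_{-7}\,D_4\\
A_2\,A_6\,B_1&A_4\,A_6\,A_8&D_{-2}\,C_9\,D_4&D_4\,C_{-7}\,C_{-1}\\
A_6\,B_1\,C_3&A_6\,A_8\,B_7&D_4\,C_9\,B_7&D_4\,C_{-1}\,B_7\\
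B_1\,C_3\,B_{-5}&A_8\,B_7\,C_5&D_4\,B_7\,C_{-1}&D_4\,B_7\,C_9\\\hline
\end{array}$}

\medskip
Table 1: The discs cut out by $X(\psi)$
\end{center}

The claim for $\psi=\varphi$ shows that the black region is such a disc at
every $A$ and $B$. The claim for $\psi=\varphi^{-1}$, together with (2), shows
that the white region is such a disc at every $C$ and $D$. So the colours are
separated by a Hamiltonian cycle in every vertex figure, and we have a
1-Hamiltonian surface. It is connected, lies in $S^3$, and has Euler
characteristic $120-720+480=-120$. Hence it is orientable of genus 61.
\hfill$\Box$

\bigskip
{\bf Remark 1:}
Since this contradicts \cite[Prop.~3]{EK}, we record the surface in a second
form that can be tested independently. Its vertex links are the
$\Gamma$-images of these six cycles:
{\small
$$\begin{array}{ll}
A_0:&(B_5\ B_{-1}\ A_{-2}\ A_4\ A_6\ C_3\ B_{-5}\ B_1\ A_2\ A_{-4}\ A_{-6}\ C_{-3})\\
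A_2:&(C_{-1}\ A_{-4}\ A_0\ B_1\ A_6\ B_7\ C_5\ A_8\ A_4\ B_3\ A_{-2}\ B_{-3})\\
B_1:&(A_0\ A_2\ A_6\ C_3\ C_9\ B_7\ C_{-1}\ D_4\ D_{-2}\ C_{-7}\ A_{-4}\ B_{-5})\\
C_3:&(D_{-8}\ D_{14}\ D_{-2}\ B_{-5}\ A_0\ A_6\ B_1\ C_9\ B_{11}\ B_5\ D_8\ C_{-3})\\
D_0:&(C_{-5}\ C_{-11}\ D_{-22}\ D_{-16}\ D_6\ B_3\ C_5\ C_{11}\ D_{22}\ D_{16}\ D_{-6}\ B_{-3})\\
D_2:&(B_{-1}\ D_{-4}\ D_{-20}\ C_{-9}\ D_{-14}\ C_{-3}\ B_5\ D_8\ D_{24}\ C_{13}\ D_{18}\ C_7)
\end{array}$$}%
Coordinates in $\mathbb C^2$ are
\begin{align*}
A_n&=(a\omega^n,d\omega^{11n}),& B_n&=(b\omega^n,c\omega^{11n}),\\
C_n&=(c\omega^n,-b\omega^{11n}),& D_n&=(d\omega^n,-a\omega^{11n}),
\end{align*}
where $\omega=e^{\pi i/30}$ and
$(a,b,c,d)\approx(0.94727,\,0.77058,\,0.63734,\,0.32043)$. The edges are the
pairs with real inner product $\cos(\pi/5)$. The program behind
\cite[Prop.~3]{EK} is not printed there, so I cannot locate its error.

\subsection*{3. Simplices, cubes and cross polytopes}

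For dimensional reasons a surface requires $d\ge3$ and a 4-manifold requires
$d\ge5$. When $d=3$ or $d=5$, respectively, the whole boundary is an example.
After Section 2, only the three infinite series remain.

\medskip
{\it Cubes.} We recall the construction in \cite{KS}. Let $k\in\{1,2\}$ and
$d\ge2k+1$, and let $\Sigma$ be the boundary of the cyclic $2k$-polytope with
vertices $1,\dots,d$. Take all faces of the $d$-cube whose set of edge
directions is a face of $\Sigma$. Every vertex link of this complex is
$\Sigma$, and every $k$-element set is a face of $\Sigma$. So the complex is a
$k$-Hamiltonian $2k$-manifold.

\medskip
{\it Surfaces in simplices and cross polytopes.} A triangulated surface has
$3f_2=2f_1$. Since $f_1={d+1\choose2}$ for the simplex and $f_1=2d(d-1)$ for
the cross polytope, the congruences in the Main Theorem are necessary. In both
polytopes every 3-cycle of edges bounds a face. Sufficiency therefore follows
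from two known theorems:
\begin{itemize}
\item $K_n$ is the graph of a triangulated closed surface for all $n\ge4$ with
$n\equiv0,1\ (3)$, see \cite{R}.
\item The complete $d$-partite graph $K_{2,\dots,2}$ is the graph of a
triangulated closed surface for all $d\ge3$ with $d\equiv0,1\ (3)$, see
\cite{JR}.
\end{itemize}
This proves part 1.

\medskip
{\it $4$-manifolds in simplices and cross polytopes.} The Dehn--Sommerville
equations $2f_3=5f_4$ and $2f_1-3f_2+4f_3-5f_4=0$ give
$10\chi=10f_0-4f_1+f_2$. In the 2-Hamiltonian case the right-hand side is
determined by the polytope:
$$\begin{array}{l|rrrrr}
d&5&6&7&8&9\\\hline
\mbox{simplex}&20&21&24&30&40\\
\mbox{cross polytope}&20&40&84&160&276
\end{array}$$
It must be divisible by 10. For $d>5$ this leaves four cases, and three of
them are known:
\begin{itemize}
\item There is a 9-vertex combinatorial $\mathbb CP^2$ in which any three
vertices span a triangle \cite{KB,KL}.
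\item No 10-vertex combinatorial 4-manifold has this property \cite{KL}.
\item The 6-dimensional cross polytope contains a 2-Hamiltonian
$S^2\times S^2$ \cite{Sp,KN}.
\end{itemize}
Part 2 is thus reduced to the 8-dimensional cross polytope.

\subsection*{4. The 4-manifold in the 8-dimensional cross polytope}

\subparagraph{Theorem 1}
{\it The $8$-dimensional cross polytope contains a centrally symmetric
$2$-Hamiltonian $4$-manifold.}

\medskip
{\sc Proof.}
Label the 16 vertices by $\mathbb Z[i]/(4)$ so that the diagonals are the pairs
$\{x,x+z\}$, where $z=2+2i$. The additive maps
$$\rho(x)=ix,\qquad \tau(x)=(3+2i)\,\bar x$$
fix $z$ and generate a dihedral group $G_0$ of order 8. Let $G$ be generated by
$G_0$ and all translations. Let $M$ be the complex whose facets are the
$G$-images of
$$F_1=\{1,-1,-i,2i,1-i\},\quad F_2=\{1,-1,-i,1-i,1+i\},\quad
F_3=\{1,-1,-i,i,2i\}.$$
No $F_j$ contains a diagonal, so $M$ lies in the cross polytope. It is
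centrally symmetric because the translation by $z$ belongs to $G$.

Name the 14 elements other than $0$ and $z$ by
$$a_k=i^k,\quad b_k=i^k+z,\quad c_k=i^k(1+i)\quad(k\bmod4),\qquad
d_k=2i^k\quad(k\bmod2).$$
Then $\rho$ raises all subscripts by one, and $\tau$ acts by
$a_k\leftrightarrow b_{-k}$, $c_k\leftrightarrow c_{3-k}$, $d_k\mapsto d_k$.
The $G_0$-orbits of these elements are represented by $a_0,c_0,d_0$.

The link $L$ of $0$ in $M$ is generated by the $G_0$-images of the fifteen
tetrahedra $(F_j-v)\setminus\{0\}$ with $v\in F_j$. Taking $v$ in the order
written above, these are
$$\begin{array}{llllll}
F_1:&t_1,&t_2,&t_3,&t_4,&t_5,\\
F_2:&t_6,&\rho^2\tau t_6,&t_7,&t_8,&\rho^2\tau t_8,\\
F_3:&t_9,&\rho^2t_9,&\rho^3\tau t_9,&\rho\tau t_9,&t_{10},
\end{array}$$
with $t_1,\dots,t_{10}$ as in Table 2. The table also lists the triangles that
each orbit contributes to the links of $a_0,c_0,d_0$ in $L$.

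\begin{center}{\footnotesize
$\begin{array}{|l|l|l|l|}\hline
\mbox{orbit of}&{\rm lk}_L\,a_0&{\rm lk}_L\,c_0&{\rm lk}_L\,d_0\\\hline
t_1=a_3b_0c_2d_0&b_1c_3d_1,\ b_1c_1d_0&a_1b_2d_0,\ a_3b_0d_1&a_3b_0c_2,\ a_1b_2c_0,\\
&&&a_0b_1c_1,\ a_2b_3c_3\\\hline
t_2=b_1b_2c_3d_0&a_3c_1d_1,\ a_1c_2d_0&b_2b_3d_1,\ a_2a_3d_0&b_1b_2c_3,\ b_0b_3c_1,\\
&&&a_2a_3c_0,\ a_0a_1c_2\\\hline
t_3=a_0a_3c_0c_1&a_3c_0c_1,\ a_1c_1c_2&a_0a_3c_1,\ b_1b_2c_3,&\\
&&a_2a_3c_3,\ b_2b_3c_1&\\\hline
t_4=a_1b_0b_2c_0&b_1b_3c_3,\ a_2b_3c_3,\ a_2b_1c_1&a_1b_0b_2,\ a_1a_3b_0&\\\hline
t_5=a_1a_2b_3c_2&a_1b_2c_1,\ a_3b_1c_0,\ b_1b_2c_0&a_0a_3b_1,\ a_0b_1b_2&\\\hline
t_6=a_1a_3c_2d_0&a_2c_1d_1,\ a_2c_3d_1&a_1a_3d_0,\ b_0b_2d_1&a_1a_3c_0,\ a_1a_3c_2,\\
&&&b_1b_3c_1,\ b_1b_3c_3\\\hline
t_7=a_0b_2c_0c_1&b_2c_0c_1&a_0b_2c_1,\ a_3b_1c_3&\\\hline
t_8=a_1a_2b_3d_1&a_1b_2d_0,\ a_3b_1d_1,\ b_1b_2d_0&&a_0a_1b_2,\ a_2a_3b_0,\\
&&&a_2b_0b_3,\ a_0b_1b_2\\\hline
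t_9=b_0c_1c_2d_0&c_1c_2d_0&b_3c_1d_1,\ a_2c_3d_0,&b_0c_1c_2,\ b_2c_0c_3,\\
&&b_2c_3d_0,\ a_3c_1d_1&a_0c_1c_2,\ a_2c_0c_3\\\hline
t_{10}=a_1a_3b_0b_2&a_2b_1b_3&&\\\hline
\end{array}$}

\medskip
Table 2: The three edge links of $M$
\end{center}

\underline{Claim 1.} Each of these three links is a 2-sphere with twelve
vertices.

\begin{itemize}
\item In ${\rm lk}_L\,a_0$ the vertices $c_2,a_1,b_3,c_3,d_0,b_2,c_0,a_3$ can
be removed in this order. Each has degree three at its turn, and its star is
replaced by a triangle. What remains is the boundary of $a_2b_1c_1d_1$.
\item ${\rm lk}_L\,c_0$ is the bipyramid with apices $a_3,b_2$ over the
octagon $(d_0\,c_3\,b_1\,a_0\,c_1\,d_1\,b_0\,a_1)$, with $a_3c_3d_0$ subdivided
at $a_2$ and $b_2c_1d_1$ subdivided at $b_3$.
\item ${\rm lk}_L\,d_0$ is the icosahedron
$I(c_0;\ c_3,b_3,a_2,b_0,a_3,c_2,a_1,a_0,b_2,b_1;\ c_1)$.
\end{itemize}

It follows that $L$ is a closed combinatorial 3-manifold. It also follows that
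$M$ is 2-Hamiltonian: $L$ has 14 vertices, so $M$ contains every edge of the
cross polytope, and each edge lies in all twelve possible triangles.

\medskip
\underline{Claim 2.} $L$ is a PL 3-sphere.

\medskip
Put $W=\{a_1,a_3,b_0,b_2,c_0,c_2,d_0\}$. Its complement in the vertex set of
$L$ is $\rho W$. We collapse the induced subcomplex $L[W]$ by deleting three
vertices. Deleting a vertex with a collapsible link is a collapse, and the
links can be read from Claim 1.

The link of $d_0$ in $L[W]$ is the strip of triangles
$$a_1b_2c_0,\quad a_1a_3c_0,\quad a_1a_3c_2,\quad a_3b_0c_2.$$
Once $d_0$ is deleted, the link of $c_0$ is the disc
$a_1b_0b_2\cup a_1a_3b_0$, and the link of $c_2$ is its image under $\rho^2$.
The vertices $c_0,c_2$ are antipodal and hence not adjacent. Deleting both
leaves the simplex $t_{10}$. So $L[W]$ is collapsible, and so is its image
$L[\rho W]$.

The derived neighbourhoods of two complementary induced subcomplexes cover $L$
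and meet in their common boundary. A regular neighbourhood of a collapsible
subcomplex in a closed PL manifold is a ball \cite[Cor.~3.27]{RS}. Thus $L$ is
the union of two balls along their boundaries, which proves Claim 2.

Since the translations are transitive on the vertices, every vertex link of
$M$ is a PL 3-sphere. This proves Theorem 1 and completes the proof of the Main
Theorem. \hfill$\Box$

\bigskip
{\bf Remark 2:}
Give $x+yi$ the label in row $y$ and column $x$, both counted from 0, of
$$\begin{pmatrix}16&14&3&9\\8&1&12&5\\4&10&15&13\\11&6&7&2\end{pmatrix}.$$
Then the translates $F_j+(2+i)$ become the three generating simplices of
\cite[Thm.~2]{EK}, and $M$ becomes the complex listed there. In that paper the
vertex link is recognized by a computer search with bistellar moves. A
different splitting of the link by induced subcomplexes is used there to
illustrate the intersection form.

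The manifold $M$ is simply connected because it contains the 2-skeleton, and
$\chi(M)=16$ by Section 3. Effenberger and K\"uhnel also identify it as
$(S^2\times S^2)^{\#7}$. That identification is not part of their Main Theorem,
and it is neither used nor reproved here.

\end{document}
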